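\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\rt}{\operatorname{root}}

\title{Superport networks, one gluing at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pylyavskyy, Shirokovskikh, and Skopenkov proved that the determinant of the response matrix of a superport network is the total weight of spanning trees divided by the total weight of valid forests. We give a short self-contained proof. We glue the boundary vertices one pair at a time and apply the same double count at each step. This produces two triangular matrices whose diagonals cancel telescopically. The proof uses no matrix-tree theorem, no Cauchy--Binet formula, and no identity between minors. The classical matrix-tree theorem comes out as a particular case.
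\end{abstract}

\section{Introduction}

Spanning trees have served to solve electrical networks since the work of Kirchhoff~\cite{Kirchhoff}. The best known result of this kind is the matrix-tree theorem, which equates a determinant built from the conductances with a sum over trees. Introductions to the subject can be found in \cite{Grimmett,LP}.

In practice, one seldom controls the voltages of all the terminals. Think of a device powered by several separate batteries. Each battery fixes only the voltage difference between its own poles, and takes back as much current as it gives. Such a pair of terminals is a \emph{port}. P.~Pylyavskyy, S.~Shirokovskikh, and M.~Skopenkov~\cite{PSS} allowed groups of terminals of any size, called \emph{superports}. Their main theorem says that the matrix $L$ converting voltage differences into currents satisfies
\begin{equation}\label{eq-main}
\det L=\frac{\sum_T w(T)}{\sum_F w(F)}.
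\end{equation}
Here $w$ is the product of conductances, $T$ runs over spanning trees, and $F$ runs over the forests that turn into spanning trees when each superport is glued to a point.

The original proof expresses $\det L$ through minors of the ordinary response matrix, expands them by the formula of R.~Kenyon and D.~Wilson~\cite{KW}, and removes the unwanted forests by a sign-reversing involution. Two extensions appeared in 2026. T.~Newton~\cite{Newton} computed all the minors of $L$. His derivation of~\eqref{eq-main}, see \cite[Proposition~5.1]{Newton}, is the shortest we know in the literature. It writes $L^{-1}$ as a Gram matrix and then uses Jacobi's identity, Chaiken's all-minors matrix-tree theorem~\cite{Chaiken}, the Cauchy--Binet formula, and the total unimodularity of incidence matrices. The authors of~\cite{PSS} obtained an all-minors theorem for source-synchronized networks, which have superport networks as a limiting case~\cite{PSS26}. Their tools include a parafermionic observable and a version of Temperley's correspondence.

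We prove~\eqref{eq-main} in full generality without any of these tools; see Theorem~\ref{th-main}. The idea is to test $L$ on a well-chosen basis. To get the $k$-th basis vector, we short-circuit the first $k-1$ inputs, attach a battery to the $k$-th one, and leave the rest disconnected. Short circuits have no voltage drop and disconnected inputs carry no current, so that both the voltages and the currents form \emph{triangular} matrices. Their diagonal entries count trees, and all but two of them cancel. The only facts about determinants that we need are multiplicativity and the value on a triangular matrix.

The ingredients have a history. The double count (Lemma~\ref{l-Kirchhoff}) is Kirchhoff's, and we give its standard proof; cf.~\cite[Theorem~1.16]{Grimmett} and \cite[Proposition~2.7]{PSS}. Gluing is used in~\cite{PSS} to compute single entries of $L$, and in an existence proof attributed there to O.~Angel. Contracting edges one after another and applying Kirchhoff's formula each time is a known way to prove the transfer current theorem of R.~Burton and R.~Pemantle~\cite{BP}; see \cite{BLPS} and \cite[Section~4.2]{LP}. This is the closest earlier argument we know. A related product formula for a determinant underlies G.~Lawler's analysis of Wilson's algorithm; see~\cite{KRS}. Our contribution is the triangular system in Lemma~\ref{l-triangular}, which leads from the double count straight to~\eqref{eq-main}.

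Section~\ref{sec-prelim} contains the double count. Section~\ref{sec-quick} shows the method on a small example and can be skipped. Section~\ref{sec-def} recalls the definitions from~\cite{PSS}. The theorem is proved in Section~\ref{sec-main}, and Section~\ref{sec-open} lists two questions. The whole proof consists of Lemmas~\ref{l-Kirchhoff} and~\ref{l-triangular} and the few lines after the latter.

\section{Preliminaries: electrical networks}\label{sec-prelim}

\begin{definition}
A \emph{network} is a finite connected graph $\Gamma$ in which every edge $e$ has a \emph{conductance} $c_e>0$. Loops and multiple edges are allowed. The \emph{weight} $w(H)$ of a set of edges $H$ is the product of their conductances, with $w(\emptyset)=1$. Put
$$t(\Gamma):=\sum_T w(T)>0,$$
where $T$ runs over the spanning trees of $\Gamma$. Given real numbers $U_v$ (\emph{voltages}) at the vertices, the \emph{incoming current} at a vertex $v$ is
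$$I_v:=\sum_{e=vu}c_e(U_v-U_u),$$
where the sum is over the edges at $v$. Loops contribute zero.
\end{definition}

When we \emph{glue} vertices, we keep all the edges and their conductances. Write $[v]$ for the class of vertices glued with $v$. Voltages on the glued network define voltages $U_v:=U_{[v]}$ on the original one. Every edge has the same voltage drop in both networks, hence
\begin{equation}\label{eq-glue}
I_{[v]}=\sum_{u\in[v]}I_u.
\end{equation}

\begin{lemma}[Kirchhoff]\label{l-Kirchhoff}
Let $\Gamma'$ be obtained from a network $\Gamma$ by gluing two distinct vertices $x$ and $y$. Then there are voltages on $\Gamma$ such that
$$U_x-U_y=t(\Gamma'),\qquad I_x=-I_y=t(\Gamma),\qquad I_v=0\quad\text{for }v\ne x,y.$$
\end{lemma}

\begin{proof}
The spanning trees of $\Gamma'$ are the same edge sets as the spanning forests of $\Gamma$ with two components, one containing $x$ and the other $y$. Let $U_v$ be the total weight of those forests in which $v$ lies in the component of $x$. Then $U_x=t(\Gamma')$ and $U_y=0$.

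Take an edge $e=vu$. A forest contributes to $U_v-U_u$ only if $e$ joins its two components. Adding $e$ is a bijection from such forests to the spanning trees $T$ of $\Gamma$ whose path from $x$ to $y$ contains $e$, and it multiplies the weight by $c_e$. Thus $c_e(U_v-U_u)$ is the sum of $\pm w(T)$ over these trees, with plus if the path leaves $v$ along $e$ and minus if it enters $v$ along $e$.

Now sum over the edges at $v$. Each spanning tree $T$ contributes to $I_v$ its weight times the number of exits of its path from $v$ minus the number of entries. This difference is $1$ for $v=x$, is $-1$ for $v=y$, and is $0$ otherwise.
\end{proof}

\section{Quick start: two ports}\label{sec-quick}

Consider the network $\Gamma_0$ in Fig.~\ref{fig-square} with the ports $\{1,2\}$ and $\{3,4\}$. Its response matrix $L$ takes $(U_1-U_2,\,U_3-U_4)$ to $(I_1,I_3)$ whenever $I_1+I_2=I_3+I_4=0$. Gluing the ports in turn gives networks $\Gamma_1$ and $\Gamma_2$. The numbers $t_k:=t(\Gamma_k)$ are
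$$t_0=abc+abd+acd+bcd,\qquad t_1=ac+ad+cd,\qquad t_2=a+c.$$

\begin{figure}[h]
\centering
\begin{tikzpicture}
\draw (0,0) -- node[left]{$a$} (0,2) -- node[above]{$b$} (2,2)
      -- node[right]{$c$} (2,0) -- node[below]{$d$} (0,0);
\fill[blue] (0,2) circle (2pt) node[above left]{$1$};
\fill[blue] (2,2) circle (2pt) node[above right]{$2$};
\fill[red] (0,0) circle (2pt) node[below left]{$3$};
\fill[red] (2,0) circle (2pt) node[below right]{$4$};
\node at (1,-1.2) {$\Gamma_0$};

\draw (4.5,0) -- node[left]{$a$} (5.5,2) -- node[right]{$c$} (6.5,0)
      -- node[below]{$d$} (4.5,0);
\draw (5.5,2.3) circle (0.3);
\node at (6.05,2.4) {$b$};
\fill[blue] (5.5,2) circle (2pt);
\fill[red] (4.5,0) circle (2pt) node[below left]{$3$};
\fill[red] (6.5,0) circle (2pt) node[below right]{$4$};
\node at (5.5,-1.2) {$\Gamma_1$};

\draw (9.5,0) to[bend left=45] node[left]{$a$} (9.5,2);
\draw (9.5,0) to[bend right=45] node[right]{$c$} (9.5,2);
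\draw (9.5,2.3) circle (0.3);
\draw (9.5,-0.3) circle (0.3);
\node at (10.05,2.4) {$b$};
\node at (10.05,-0.4) {$d$};
\fill[blue] (9.5,2) circle (2pt);
\fill[red] (9.5,0) circle (2pt);
\node at (9.5,-1.2) {$\Gamma_2$};
\end{tikzpicture}
\caption{Successive gluing in a square, an example taken from~\cite{PSS}. The two ports are blue and red, and the letters are conductances.}
\label{fig-square}
\end{figure}

The construction in Lemma~\ref{l-Kirchhoff}, applied to the vertices $1,2$ of $\Gamma_0$, gives $(U_1,U_2,U_3,U_4)=(t_1,\,0,\,ac+ad,\,ad)$ and $(I_1,I_3)=(t_0,0)$. Applied to the vertices $3,4$ of $\Gamma_1$, it gives the voltages $(a,\,a,\,t_2,\,0)$ on $\Gamma_0$ and $(I_1,I_3)=(-ac,t_1)$. Therefore
$$L\begin{pmatrix}t_1&0\\ ac&t_2\end{pmatrix}=\begin{pmatrix}t_0&-ac\\ 0&t_1\end{pmatrix},
\qquad\text{and}\qquad \det L=\frac{t_0t_1}{t_1t_2}=\frac{t_0}{t_2}.$$
Note that the entries off the diagonal play no role.

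\section{Superport networks and their response}\label{sec-def}

\begin{definition}\label{def-superport}
A \emph{superport network} is a network $\Gamma$ together with $p\ge1$ disjoint nonempty sets of vertices, the \emph{superports}. The $m$ vertices in their union are \emph{boundary} vertices, and the rest are \emph{interior}. One vertex of each superport is chosen as its \emph{root}, and $\rt(v)$ is the root of the superport containing $v$. List the non-root boundary vertices as $x_1,\dots,x_q$, where $q=m-p$.

Voltages are \emph{admissible} if they satisfy the following two conditions:
\begin{itemize}
\item[(I)] $I_v=0$ for each interior vertex $v$;
\item[(P)] $\sum_{v\in A}I_v=0$ for each superport $A$.
\end{itemize}
Put $\Delta U_i:=U_{x_i}-U_{\rt(x_i)}$. The \emph{response matrix} $L$ is the matrix of the linear map
$$(\Delta U_1,\dots,\Delta U_q)\mapsto(I_{x_1},\dots,I_{x_q}),$$
where both vectors come from the same admissible voltages.

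A spanning forest of $\Gamma$ is \emph{valid} if it becomes a spanning tree after each superport is glued into a single vertex.
\end{definition}

This agrees with~\cite{PSS}: Ohm's law is built into our definition of $I_v$. Since $\sum_v I_v=0$ for any voltages, condition~(P) for one of the superports follows from the other conditions and may be omitted, as it is there.

The next fact, which is \cite[Theorem~4.6]{PSS}, is needed only for the definition of $L$ to make sense. We recall the usual argument.

\begin{proposition}
For any prescribed $\Delta U_1,\dots,\Delta U_q$, admissible voltages exist and are unique up to an additive constant.
\end{proposition}

\begin{proof}
If all $\Delta U_i=0$, then $U$ is constant on each superport. By (I) and (P),
$$\sum_{e=uv}c_e(U_u-U_v)^2=\sum_v U_vI_v=0,$$
so that $U$ is constant. This gives uniqueness. Let $\Gamma$ have $n$ vertices, and set the voltage of one of them to zero. We get $(n-m)+(p-1)+q=n-1$ linear equations in $n-1$ unknowns, hence uniqueness implies existence.
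\end{proof}

\section{The determinant of the response matrix}\label{sec-main}

\begin{theorem}[Matrix-tree theorem for superport networks; {\cite[Theorem~7.1]{PSS}}]\label{th-main}
The response matrix of every superport network with $m>p$ satisfies
$$\det L=\frac{\sum_T w(T)}{\sum_F w(F)},$$
where $T$ runs over the spanning trees and $F$ runs over the valid forests.
\end{theorem}

The classical theorem is not used below, so we obtain it as a by-product.

\begin{corollary}[Classical matrix-tree theorem]
Let $\Gamma$ be a network with at least two vertices, and let $K$ be the matrix of the map $U\mapsto I$. If the row and the column of one vertex are deleted from $K$, then the remaining determinant is $t(\Gamma)$.
\end{corollary}

\begin{proof}
Take one superport consisting of all the vertices, rooted at the given one. Then $L$ is the remaining matrix, and the only valid forest has no edges.
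\end{proof}

We turn to the proof of the theorem. For $0\le k\le q$, let $\Gamma_k$ be obtained from $\Gamma$ by gluing $x_i$ with $\rt(x_i)$ for all $i\le k$. Put $t_k:=t(\Gamma_k)>0$.

\begin{lemma}\label{l-triangular}
For each $k=1,\dots,q$, the matrix $L$ takes some vector of the form
$$(0,\dots,0,\,t_k,\,*,\dots,*)\qquad\text{to a vector of the form}\qquad(*,\dots,*,\,t_{k-1},\,0,\dots,0).$$
Here $t_k$ and $t_{k-1}$ stand in position $k$, and the stars are unspecified numbers.
\end{lemma}

\begin{proof}
The vertices $x=[x_k]$ and $y=[\rt(x_k)]$ of $\Gamma_{k-1}$ are distinct, and gluing them gives $\Gamma_k$. Take the voltages on $\Gamma_{k-1}$ provided by Lemma~\ref{l-Kirchhoff} and view them as voltages on $\Gamma$. Then $\Delta U_i=0$ for $i<k$, because $x_i$ is glued with its root, and $\Delta U_k=t_k$.

By~\eqref{eq-glue}, the sum of the incoming currents over a class of glued vertices is $t_{k-1}$ for the class $x$, is $-t_{k-1}$ for the class $y$, and is $0$ for every other class. The interior vertices and $x_k,\dots,x_q$ are not glued with anything in $\Gamma_{k-1}$. Hence (I) holds, $I_{x_k}=t_{k-1}$, and $I_{x_i}=0$ for $i>k$. Each superport is a union of classes including either both $x$ and $y$ or neither of them, hence (P) holds. Thus the voltages are admissible, and the lemma follows from the definition of $L$.
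\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Write the vectors from Lemma~\ref{l-triangular} as columns:
\begin{equation}\label{eq-triangular}
L\begin{pmatrix}
t_1&0&\cdots&0\\
{*}&t_2&\cdots&0\\
\vdots&\vdots&\ddots&\vdots\\
{*}&{*}&\cdots&t_q
\end{pmatrix}
=
\begin{pmatrix}
t_0&{*}&\cdots&{*}\\
0&t_1&\cdots&{*}\\
\vdots&\vdots&\ddots&\vdots\\
0&0&\cdots&t_{q-1}
\end{pmatrix}.
\end{equation}
Taking determinants, we get
$$\det L=\frac{t_0t_1\cdots t_{q-1}}{t_1t_2\cdots t_q}=\frac{t_0}{t_q}.$$
Since $\Gamma_0=\Gamma$, we have $t_0=\sum_T w(T)$. In $\Gamma_q$ each superport is glued into a single vertex, so that its spanning trees are exactly the valid forests, and $t_q=\sum_F w(F)$.
\end{proof}

\begin{remark}\label{rem-principal}
The first triangular matrix in~\eqref{eq-triangular} has zeros above the diagonal, so the equation stays true if the first $k<q$ rows and columns are deleted from all three matrices. The corresponding minor of $L$ is therefore $t_k/t_q$. As the order of $x_1,\dots,x_q$ is arbitrary, this gives every principal minor of $L$, recovering \cite[Corollary~5.3]{Newton}.
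\end{remark}

\begin{remark}
Another natural route to Theorem~\ref{th-main} is to take the differences $\Delta U_i$ as part of a new coordinate system, exhibit $L$ as a Schur complement, and apply the classical matrix-tree theorem to $\Gamma_0$ and $\Gamma_q$. That route adds a change of coordinates and the block determinant formula to a proof of the classical theorem. The argument above needs none of the three.
\end{remark}

\section{Open problems}\label{sec-open}

We do not know how far the method extends. Remark~\ref{rem-principal} reaches only the principal minors, whose expansions have no signs.

\begin{problem}[All minors]
Derive Newton's formula for an arbitrary minor of $L$ \cite[Theorem~5.2]{Newton} from a triangular system similar to~\eqref{eq-triangular}.
\end{problem}

In the networks of~\cite{PSS26}, one source may act on several edges at once, and switching it off no longer amounts to gluing two vertices.

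\begin{problem}[Synchronized sources]
Find a replacement for the sequence $\Gamma_0,\dots,\Gamma_q$ that computes the determinant of the response matrix of a source-synchronized network.
\end{problem}

\end{document}
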